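# An elementary proof of the global dynamics theorem for the buffered chemostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rapaport, Haidar and Harmand determined the global dynamics of a chemostat with a buffer tank, for monotone and non-monotone response functions. Their proof uses chain recurrence for asymptotically autonomous semiflows, the stable manifold theorem, the phase portrait of the single chemostat, and a long case analysis of the equilibria. We give a short proof that uses only calculus, basic existence theory for ordinary differential equations, and Fubini's theorem. It also shows that only finitely many volume ratios are exceptional.

## 1. The theorem

Let $\sigma=S_{in}>0$ be the input concentration and $D>0$ the overall dilution rate. A buffered configuration is described by parameters $\alpha>0$ and $r\in(0,1)$. Put
$$a=\alpha D,\qquad b=D/r,\qquad \theta=\alpha(1-r).$$
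The model of [1], with main tank $(S_1,X_1)$ and buffer $(S_2,X_2)$, is
$$
\begin{aligned}
\dot S_1&=b\big((1-\theta)\sigma+\theta S_2-S_1\big)-\mu(S_1)X_1,&
\dot X_1&=b(\theta X_2-X_1)+\mu(S_1)X_1,\\
\dot S_2&=a(\sigma-S_2)-\mu(S_2)X_2,&
\dot X_2&=(\mu(S_2)-a)X_2 .
\end{aligned}\tag{1}
$$
The hypotheses are those of [1].

**A1.** The function $\mu$ is analytic on $[0,\infty)$, with $\mu(0)=0$ and $\mu(s)>0$ for $s>0$. Either it is increasing, or it increases on some interval $(0,\hat S)$ and decreases on $(\hat S,\infty)$.

By analyticity, this monotonicity is strict. For $d>0$, the set $\{\mu>d\}$ is either empty or an interval $(\lambda_-(d),\lambda_+(d))$, where $\lambda_+(d)$ may be infinite.

**A2.** The set $\{\mu>a\}$ is non-empty, and $\lambda:=\lambda_-(a)<\sigma$.

As in [1], define
$$\phi_r(s)=1+\frac{1-r}{r}\Big(1-\alpha\,\frac{\sigma-\lambda}{\sigma-s}\Big),\qquad
\Gamma_r=\{s\in(0,\sigma):\mu(s)>D\phi_r(s)\},$$
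$$\overline R=\{r\in(0,1):\ \mu=D\phi_r\text{ has exactly one solution in }(0,\sigma)\}.$$

Let $\Omega_r$ be the set of initial points whose solution stays in $[0,\infty)^4$ for all $t\ge0$. The number $\theta$ is the fraction of the input flow sent through the buffer, so $\theta\le1$ in every physical configuration. In that case **$\Omega_r$ is the whole orthant**, because on the orthant a coordinate that vanishes has non-negative derivative. Using $\Omega_r$ lets us state the result for all $r\in(0,1)$.

Convergence is called *exponential* if the error is $O(e^{-\kappa t})$ for some $\kappa>0$.

**Theorem.** *Assume A1 and A2. Then $\Gamma_r\neq\emptyset$ for every $r$, and $\overline R$ contains a non-empty open interval on which $\theta<1$. There is a finite set $E\subset(0,1)$ such that the following holds for every $r\in(0,1)\setminus E$ and Lebesgue-almost every initial point in $\Omega_r$.*

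*(i) If $(S_2,X_2)\to(\sigma,0)$, the solution converges exponentially to $(p,\sigma-p,\sigma,0)$. Here either $p=\lambda_-(D/r)<\sigma$, or else $p=\sigma$ and $\mu(\sigma)<D/r$.*

*(ii) Otherwise, the solution converges to a positive equilibrium $(p,\sigma-p,\lambda,\sigma-\lambda)$, where $p$ is the left endpoint of a connected component of $\Gamma_r$. The convergence is exponential if $\mu'(\lambda)>0$.*

This contains Theorem 1 of [1]. That paper works in the orthant with non-negative flow rates. Its proof also explicitly reads A1 as implying $\mu'(\lambda)\ne0$, and hence $\mu'(\lambda)>0$. Section 5 shows that the statement in [1] needs both conventions.

## 2. Previous work and what is new

The only earlier proof I know is the original one [1]. A later general theorem on cascades, due to Welde, Kvalheim and Kumar [4], also rests on chain recurrence and stable manifolds. It assumes that each subsystem has a single almost globally attracting equilibrium, which can fail here.

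The contribution of this note is the simpler proof. Its ingredients compare with those of [1] as follows.

| Task | In [1] | Here |
|---|---|---|
| Convergence | Single-chemostat theory [2] and the Mischaikow–Smith–Thieme theorem [3] | A level is eventually crossed in only one direction |
| Null sets and rates | Two $4\times4$ Jacobians and the stable manifold theorem | The scalar equation $\dot w=k(t)w+e(t)$ and Fubini's theorem |
| Generic $r$ | Critical values of an auxiliary quotient | A Wronskian that does not depend on $r$ |
| $\overline R\ne\emptyset$ | The multi-page case analysis of Proposition 2 | Two direct choices of $r$ |

The proof also gives a finite set $E$ and a physically admissible interval in $\overline R$. It identifies the limits even when $\mu'(\lambda)=0$. Proposition 2 of [1] describes $\overline R$ in more detail than the theorem requires, and we do not reprove that description.

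Several ideas are borrowed, although no result from these references is used.

- The mass balance is standard [2], and the reduction to scalar equations is already in [1].
- The estimate of $\log X_2$ in Step 2 is a shortened form of the argument for Lemma 2 of [1].
- Parts (a) and (c) of the lemma below are classical in nature. Part (b) is a scalar, time-reversed form of the uniqueness of pullback attractors [5, Theorem 2.2].
- Proving that an exceptional set is null by intersecting it with parallel lines is familiar from monotone systems [6].

## 3. A lemma for one tank

Put $\psi(s)=\mu(s)(\sigma-s)$. This function is analytic. It is not affine, since it vanishes at $0$ and $\sigma$ and is positive between them. Hence $\psi$ agrees with a given affine function at only finitely many points of any compact interval.

We use the following immediate consequence of variation of constants.

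**(V)** If $\dot w=k(t)w+e(t)$, where $k$ has a negative limit and $e\to0$ exponentially, then $w\to0$ exponentially.

**Lemma.** *Let $d>0$, and let $u,z$ be continuous functions with $u(t)\to m$ and $z(t)\to0$. Consider the solutions $S:[0,\infty)\to[0,\infty)$ of*
$$\dot S=f(t,S):=d\,(u(t)-S)-\psi(S)-z(t)\mu(S),\tag{2}$$
*and put $g(s)=d(m-s)-\psi(s)$.*

*(a) Every bounded solution converges to a zero of $g$.*

*(b) If $g'(p)>0$, at most one solution converges to $p$.*

*(c) If $g'(p)<0$ and $u,z$ converge exponentially, every solution that converges to $p$ does so exponentially.*

*Proof.* As $t\to\infty$, we have $f(t,\cdot)\to g$ and $\partial_sf(t,\cdot)\to g'$ uniformly on compact intervals.

(a) Suppose $\liminf S<\limsup S$. Choose $q$ strictly between them with $g(q)\ne0$. For large $t$, the derivative $\dot S$ has the sign of $g(q)$ whenever $S=q$. So $S$ eventually crosses $q$ in only one direction, a contradiction. Hence $S$ has a limit $p$. Then $\dot S\to g(p)$, which forces $g(p)=0$.

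For the other two parts, note that if $S(t)\to p$ and $T(t)\to p$, then
$$f(t,S)-f(t,T)=k(t)(S-T),\qquad k(t):=\int_0^1\partial_sf\big(t,T+\tau(S-T)\big)\,d\tau\to g'(p).\tag{3}$$

(b) If $S$ and $T$ are both solutions, then $w=S-T$ equals $w(0)\exp\int_0^tk$. Since $g'(p)>0$, this tends to $0$ only if $w\equiv0$.

(c) Take $T\equiv p$. Then $w=S-p$ satisfies $\dot w=kw+f(t,p)$. By (a), $g(p)=0$, so $f(t,p)\to0$ exponentially. Apply (V). ∎

## 4. Proof of the theorem

### Step 1. Every non-negative solution converges

The quantities $z_i=S_i+X_i-\sigma$ satisfy
$$\dot z_2=-az_2,\qquad \dot z_1=-bz_1+b\theta z_2 .$$
By (V), both tend to $0$ exponentially. In particular, non-negative solutions are bounded.

Substituting $X_i=\sigma+z_i-S_i$ into (1) shows that each $S_i$ solves an equation of the form (2):

- for $S_2$, take $d=a$, $u\equiv\sigma$ and $z=z_2$;
- for $S_1$, take $d=b$, $u=(1-\theta)\sigma+\theta S_2$ and $z=z_1$.

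Apply Lemma (a) first to $S_2$ and then to $S_1$. This gives limits $S_2\to\ell$ and $S_1\to p$, which lie in $[0,\sigma]$ because $X_i\ge0$. They are zeros, respectively, of
$$g(s)=(\sigma-s)(a-\mu(s))\qquad\text{and}\qquad G_\ell(s)=b(\sigma-s)-b\theta(\sigma-\ell)-\psi(s).$$
Directly from the definitions,
$$G_\sigma(s)=(\sigma-s)(b-\mu(s)),\qquad G_\lambda(s)=(\sigma-s)\big(D\phi_r(s)-\mu(s)\big),\tag{4}$$
the second identity holding for $s<\sigma$.

We will apply Fubini's theorem in the affine coordinates $(S_1,z_1,S_2,z_2)$. The sets involved are Borel. Indeed, by continuous dependence on initial data, $\Omega_r$ is closed, and $\ell$ and $p$ are pointwise limits of continuous functions on it.

### Step 2. The buffer

There are at most three possible values of $\ell$.

*Case $\ell=\lambda$.* Here $g'(\lambda)=-(\sigma-\lambda)\mu'(\lambda)$. By Lemma (c), $S_2$ converges exponentially if $\mu'(\lambda)>0$.

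*Case $\ell=\sigma$.* We show that $S_2$ always converges exponentially. If $X_2(0)=0$, then $S_2-\sigma=z_2$ and we are done. If $\mu(\sigma)<a$, then $g'(\sigma)<0$ and Lemma (c) applies.

The remaining possibility, $X_2>0$ and $\mu(\sigma)\ge a$, cannot occur. By A1 we would have $\mu\ge a$ on $[\lambda,\sigma]$, and this interval contains $S_2-z_2=\sigma-X_2$ for large $t$. With $C$ a local Lipschitz constant of $\mu$, it would follow that
$$\frac{d}{dt}\log X_2=\mu(S_2)-a\ \ge\ \mu(S_2)-\mu(S_2-z_2)\ \ge\ -C|z_2|.$$
Since $z_2$ is integrable, this contradicts $X_2\to0$.

*Case $\ell=\lambda_+(a)<\sigma$.* For each value of $z_2(0)$, at most one buffer solution has this limit. To see this, take two such solutions and put $y=\log(\tilde X_2/X_2)$. We have $\tilde S_2-S_2=X_2-\tilde X_2$, and $\mu$ decreases near $\ell$. Thus $\dot y=\mu(\tilde S_2)-\mu(S_2)$ has the sign of $y$ for large $t$, so $|y|$ is eventually non-decreasing. Since $y\to0$, the two solutions eventually coincide, and by uniqueness they are equal.

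By Fubini's theorem, the last case occurs only on a null set of initial points. We discard this set, so that from now on $\ell\in\{\lambda,\sigma\}$.

### Step 3. The exceptional values of $r$

Fix $\ell\in\{\lambda,\sigma\}$. Put $c=a(\sigma-\ell)$ and $L(s)=D(\sigma-s)-c$. Neither depends on $r$, and
$$G_\ell=\frac Lr+c-\psi .$$
The Wronskian
$$W:=LG_\ell'-L'G_\ell=D(c-\psi)-L\psi'$$
therefore does not depend on $r$ either. It is analytic, and $W'=-L\psi''\not\equiv0$. So $W$ has finitely many zeros in $[0,\sigma]$.

If $G_\ell(s)=G_\ell'(s)=0$, then $W(s)=0$, and $s$ determines $r$ through $\psi'(s)=-D/r$. Hence $G_\lambda$ or $G_\sigma$ has a multiple zero in $[0,\sigma]$ for only finitely many $r$. Let $E$ consist of these values, together with the single value of $r$, if any, for which $G_\lambda(0)=0$.

### Step 4. The main tank

Let $r\notin E$, so that $G_\ell'(p)\ne0$. Fix $S_2(0)$, $z_2(0)$ and $z_1(0)$. This fixes $\ell$ and the equation (2) satisfied by $S_1$. The function $G_\ell$ has finitely many zeros in $[0,\sigma]$. By Lemma (b), only finitely many values of $S_1(0)$ lead to a limit with $G_\ell'(p)>0$. By Fubini's theorem, almost every initial point therefore has
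$$G_\ell(p)=0,\qquad G_\ell'(p)<0.\tag{5}$$
For these points, Lemma (c) shows that $S_1$ converges exponentially whenever $S_2$ does. The same then holds for $X_i=\sigma+z_i-S_i$. Together with Step 2, this proves the claims about rates. It remains to identify $p$ from (4) and (5).

*Suppose $\ell=\sigma$.* If $p=\sigma$, then (5) says that $\mu(\sigma)<b$. If $p<\sigma$, it says that $\mu(p)=b$ and $\mu'(p)>0$, so $p=\lambda_-(b)$. This proves (i).

*Suppose $\ell=\lambda$.* We have $G_\lambda(0)\ne0$ and $G_\lambda(\sigma)=-b\theta(\sigma-\lambda)<0$, so $0<p<\sigma$. By (4),
$$\Gamma_r=\{s\in(0,\sigma):G_\lambda(s)<0\}.$$
By (5), this set omits $p$ and contains an interval $(p,p+\varepsilon)$. So $p$ is the left endpoint of a component of $\Gamma_r$. This proves (ii).

### Step 5. The sets $\Gamma_r$ and $\overline R$

For every $r$ we have $G_\lambda(\sigma)<0$, so $\Gamma_r\ne\emptyset$.

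Write $G_\lambda(s)=b(m-s)-\psi(s)$, where $m=\sigma-\theta(\sigma-\lambda)$. If $\theta<1$, then $G_\lambda(0)=bm>0$, so $G_\lambda$ has a zero in $(0,\sigma)$. We choose $r$ so that $\theta<1$ and this zero is unique.

- **If $\alpha\le1$,** take any sufficiently small $r$. Then $\theta<1$, and $G_\lambda'=-D/r-\psi'<0$ on $[0,\sigma]$.
- **If $\alpha>1$,** take any $r$ slightly larger than $1-1/\alpha$. Then $\theta$ is slightly less than $1$ and $m$ is close to $\lambda$, so $\mu$ increases on $[0,m]$. Every zero in $(0,\sigma)$ is less than $m$, because $\psi>0$ there. On $(0,m)$ the function $D\phi_r-\mu$ is strictly decreasing, so the zero is unique.

In both cases, (4) gives $r\in\overline R$. ∎

## 5. Remarks on the statement

These remarks are not used in the proof.

**The exponential rate in (ii) needs $\mu'(\lambda)>0$.** Take $\mu(s)=1+(s-1)^3$, $\sigma=2$ and $a=1$. Then A1 and A2 hold as literally worded, with $\lambda=1$ and $g'(1)=0$. By Step 2, $S_2\to1$ whenever $X_2(0)>0$.

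Suppose two such solutions have the same $z_2(0)$ and both converge exponentially. Then the function $k$ in (3) is integrable. Their difference $w(0)\exp\int_0^tk$ can therefore tend to $0$ only if $w(0)=0$. So in this example, exponential convergence occurs only on a null set of initial points.

**Negative flow rates require the restriction to $\Omega_r$.** Take $\mu(s)=s$, $\sigma=8$, $D=1$, $\alpha=4$ and $r<1/2$, so that $\theta>2$. Then $\lambda=4$ and $m<0$, so $G_\lambda<0$ on $[0,\sigma]$. The equilibrium in (ii) does not exist. By Steps 1 and 2, every solution with $X_2(0)>0$ leaves the orthant.

**The other buffer equilibrium.** In [1], $\phi_r$ is also defined with $\lambda_+(a)$ in place of $\lambda$, when $\lambda_+(a)<\sigma$. That choice plays no role in (i) or (ii), but Step 5 adapts to show that the corresponding sets $\Gamma_r$ and $\overline R$ are non-empty too. The argument for $\Gamma_r$ is unchanged. For $\overline R$, note that $m(r)=\sigma-\alpha(1-r)(\sigma-\lambda_+(a))$ increases with $r$, and $m(1)=\sigma$. If $m(0)\ge0$, take $r$ small and use the first uniqueness argument. Otherwise, choose $r$ so that $m(r)$ is small and positive, and use the second.
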